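\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\less}{\vartriangleleft}
\newcommand{\LESS}{\blacktriangleleft}
\newcommand{\step}[1]{\smallskip\noindent{\small\bf #1}}

\begin{document}

\title{Disjoint factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that if a nonperiodic bi-infinite word has $k$ disjoint factorizations over a set of $n$ words, then all these words can be built from at most $n-k+1$ words. This answers a question of Karhum\"aki and Ma\v nuch.
\end{abstract}
\subjclass{68R15}
\keywords{defect theorem, bi-infinite words, combinatorial rank, Lyndon words}

\maketitle

By the defect theorem, $n$ words that satisfy a nontrivial relation can be built from $n-1$ words. In other words, their \emph{combinatorial rank} is less than $n$. Karhum\"aki, Ma\v nuch and Plandowski \cite{KMP} proved that the same holds if a nonperiodic bi-infinite word has two factorizations over the given words. One expects each further factorization to lower the rank once more. Karhum\"aki and Ma\v nuch \cite{KM} asked whether $k$ pairwise disjoint factorizations force the rank to be at most $n-k+1$, and they proved this for $k=3$ when no word of the set is a prefix of another. We answer the question affirmatively for every $k$ and every finite set of words. The bound is optimal. It follows from a statement about finite words, and it has a sharp counterpart for periodic words. We also show that if the rank is $n$, then at most $n$ bi-infinite words, up to shift, have more than one factorization. The finiteness of this number was proved in \cite{KMP}, and the case $n=2$ was studied in \cite{Manuch}.

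The search for such cumulative defect theorems is surveyed in \cite{HK}. To our knowledge, the best general bound on $k$ has been $k\leq n$, which comes from the critical factorization theorem \cite[Section 8.3]{Lothaire} and does not involve the rank. Perrin and Rindone \cite{PR} obtained the bound $n-1$ in the related setting of syntactic groups of prefix codes. The case $k=2$ is also used in symbolic dynamics, see \cite{BPR}.

The proof combines two known ideas. The first is to work with two opposite lexicographic orders and to let the failure of a period decide which one to use. We take it from the study of fully bordered words by Holub and M\"uller \cite{HM}; it also underlies the proof of the critical factorization theorem in \cite{CP}. The second is to count dimensions along an ordering of the positions. Lemmas \ref{lem:ends} and \ref{lem:peak} adapt this argument from Louder and Wilton \cite{LW}, who use it to prove an inequality of the same shape for cyclic words and ranks of free groups. What has to be added is the passage to the combinatorial rank and the treatment of words that do not close up into a cycle. The two orders are needed for the latter.

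\section{Preliminaries}

The letters of a finite word $w$ are $w_1,\dots,w_{|w|}$, and those of a bi-infinite word are $w_i$, $i\in\mathbb Z$. The \emph{position} $i$ lies between $w_i$ and $w_{i+1}$, so a finite word has positions $0,\dots,|w|$. An integer $p\geq 1$ is a \emph{period} of $w$ if $w_i=w_{i+p}$ whenever both letters exist. A bi-infinite word is \emph{periodic} if it has a period.

Fix a linear order on the alphabet. It induces a lexicographic order $\less$, and the opposite order on letters induces a lexicographic order $\LESS$. In both of them we let a word be \emph{smaller} than its proper prefixes. Thus the empty word is the greatest one, and adding the same first letter to two words does not change their comparison. If neither of two words is a prefix of the other, then $\less$ and $\LESS$ compare them in opposite ways.

Throughout, $X$ is a finite nonempty set of nonempty words. Its \emph{combinatorial rank} $r(X)$ is the least size of a set $F$ of words such that $X\subseteq F^*$. We put
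\[
\|X\|=\sum_{x\in X}|x| \qquad\text{and}\qquad M=\|X\|-|X|.
\]

The \emph{flower} of $X$ is a labeled directed graph, whose vertices and edges we call \emph{nodes} and \emph{arcs}. It consists of a node called the \emph{root} and, for each $x\in X$, a directed cycle through the root that spells $x$, called the \emph{petal} of $x$. Different petals meet only at the root. The flower has $\|X\|$ arcs and $M+1$ nodes. Every node except the root has exactly one incoming and one outgoing arc.

An \emph{interpretation} of a word $w$ is a walk in the flower labeled by $w$. Its \emph{cuts} are the positions at which it visits the root. Interpretations of a bi-infinite word are the same as its \emph{factorizations} into words of $X$. Two interpretations of $w$ are \emph{disjoint} if they have no common cut, and \emph{separated} if they use different arcs at every letter of $w$. Two walks that share an arc at some letter agree along the whole petal, as far as $w$ extends. Hence disjoint interpretations are separated, provided that $w$ is bi-infinite or longer than $M$.

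We record several interpretations at once in an \emph{overlay}. This is a labeled directed graph with a set of nodes $C_v$ for each vertex $v$ and a set of arcs $C_e$ for each edge $e$. We use two kinds of overlays.
\begin{itemize}
\item Given a nonempty finite word and some of its interpretations, the overlay is the path that spells the word. The sets $C_v$ and $C_e$ consist of the nodes and arcs that the given interpretations use at the corresponding position and letter.
\item Given a periodic bi-infinite word with least period $\pi$ that has a factorization, the overlay is the cycle of length $\pi$ that spells the word. The sets $C_v$ and $C_e$ are defined in the same way from \emph{all} factorizations. This makes sense because the shift by $\pi$ permutes the factorizations. The overlay of finitely many such words, none of them a shift of another, is the disjoint union of their cycles.
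\end{itemize}
In both cases all arcs in $C_e$ carry the label of $e$. If $e$ leads from $v$ to $v'$, then $C_v$ is the set of tails of these arcs, and $C_{v'}$ is the set of their heads.

Consider the vector spaces over $\mathbb Q$ whose bases are the arcs and the nodes. For an edge or a vertex $s$, let $V_s$ be the subspace spanned by the differences of elements of $C_s$. Then $\dim V_s=|C_s|-1$. Put
\[
E=\sum_e V_e \qquad\text{and}\qquad N=\sum_v V_v .
\]
The coordinates of any vector in $N$ add up to zero, so $\dim N\leq M$. We call an overlay \emph{closed} if it consists of cycles, or if it is a path and the space of its last vertex is contained in the sum of the spaces of the other vertices.

\begin{lemma}\label{lem:rank}
For a closed overlay we have $r(X)\leq |X|-\dim E+\dim N$.
\end{lemma}
\begin{proof}
Call two arcs equivalent if they are joined by a chain of arcs in which any two neighbors lie in a common set $C_e$. Define equivalence of nodes in the same way, using the sets $C_v$. Two arcs (nodes) are equivalent if and only if their difference lies in $E$ (in $N$). There are $\|X\|-\dim E$ classes of arcs and $M+1-\dim N$ classes of nodes. Equivalent arcs have the same label, equivalent tails and equivalent heads. Therefore the classes form a labeled directed graph $\Gamma$. Let $o$ be the class of the root.

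Exactly one edge of $\Gamma$ leaves each vertex other than $o$. Indeed, the overlay is closed, so the equivalence of nodes is generated by the sets $C_v$ for which $v$ is the tail of some edge $e$. If two nodes of such a set differ from the root, then their unique outgoing arcs lie in $C_e$ and are equivalent. A class other than $o$ does not contain the root, so the arcs leaving its nodes are all equivalent.

It follows that the number of edges leaving $o$ is
\[
(\|X\|-\dim E)-(M-\dim N)=|X|-\dim E+\dim N .
\]
Each of them starts a unique walk that ends at its first return to $o$. The walk does return, since every arc lies on a petal. Let $F$ be the set of labels of these walks. Every $x\in X$ labels a closed walk at $o$, hence $X\subseteq F^*$.
\end{proof}

The \emph{future} of a vertex of an overlay is the label of the maximal walk starting from it. It is a finite word on a path and an infinite word on a cycle. Different vertices have different futures. Choose one of the orders $\less$ and $\LESS$. Order the vertices by their futures, and order the edges as their tails. On a single cycle, the least vertex is the one where the Lyndon conjugate of the period begins. Note that edges with the same label are also ordered as their heads.

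For an edge or a vertex $s$, define
\[
d(s)=\dim\sum_{s'\leq s}V_{s'}-\dim\sum_{s'<s}V_{s'},
\]
where $s'$ runs over edges if $s$ is an edge, and over vertices if $s$ is a vertex. Then $\sum_e d(e)=\dim E$ and $\sum_v d(v)=\dim N$. The least edge $e$ satisfies $d(e)=|C_e|-1$.

\begin{lemma}\label{lem:ends}
If $v$ is the tail or the head of an edge $e$, then $d(v)\leq d(e)$.
\end{lemma}
\begin{proof}
Let $v$ be the tail of $e$, and let $\tau$ be the linear map sending each arc to its tail. Then $\tau(V_e)=V_v$. Put
\[
K=V_e\cap\sum_{e'<e}V_{e'} \qquad\text{and}\qquad K'=V_v\cap\sum_{v'<v}V_{v'},
\]
so that $d(e)=\dim V_e/K$ and $d(v)=\dim V_v/K'$.

Write $\xi\in K$ as a sum of vectors $\xi_{e'}\in V_{e'}$ with $e'<e$. Arcs with different labels are different basis vectors, so we may discard all terms in which the label of $e'$ differs from that of $e$. The tails of the remaining edges are smaller than $v$, hence $\tau(\xi)\in K'$. Thus $\tau$ induces a map of $V_e/K$ onto $V_v/K'$.

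The heads of the remaining edges are likewise smaller than the head of $e$, so the same argument applies to the head.
\end{proof}

\begin{lemma}\label{lem:peak}
Consider a closed overlay that is a path or a single cycle. Let $v$ be the first vertex of the path, or any vertex of the cycle. Then every edge $e$ satisfies
\[
r(X)\leq |X|-d(e)+d(v).
\]
\end{lemma}
\begin{proof}
List the vertices and edges in their natural succession as $v_0,e_1,v_1,\dots,e_L,v_L$, where $v_0=v$, and let $e=e_m$. On a cycle we have $v_L=v_0$. On a path the future of $v_L$ is empty, so $v_L$ is the greatest vertex, and $d(v_L)=0$ because the overlay is closed. In both cases Lemma \ref{lem:ends} gives
\begin{align*}
\dim N&=d(v)+\sum_{0<i<L}d(v_i)\\
&\leq d(v)+\sum_{0<i<m}d(e_i)+\sum_{m\leq i<L}d(e_{i+1})=d(v)+\dim E-d(e).
\end{align*}
Now apply Lemma \ref{lem:rank}.
\end{proof}

\section{Disjoint factorizations}

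To use Lemma \ref{lem:peak} on a path, we have to find a last vertex that makes the overlay closed, and a first vertex with $d(v)=0$. The next theorem does this for every word whose middle part has no short period.

\begin{theorem}\label{thm:finite}
Let $w=yuz$, where $|y|=M^2$, $|z|=M$, and $u$ is a nonempty word all of whose periods exceed $M^2$. If $w$ has $k$ pairwise separated interpretations, then
\[
r(X)\leq |X|-k+1 .
\]
\end{theorem}
\begin{proof}
Consider the overlay of the $k$ interpretations, and write $V_i$ for the space of the vertex at position $i$. Since $\dim N\leq M$, in any list of $M+1$ of these spaces there is one that is contained in the sum of those listed before it. (The empty sum is the zero space.)

Applying this to the positions $|yu|,\dots,|w|$, we find a position $b\geq|yu|$ such that
\begin{equation}\label{eq:end}
V_b\subseteq\sum_{|yu|\leq i<b}V_i .
\end{equation}
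For $0\leq i\leq M^2$, let $t_i=w_{i+1}\cdots w_b$.

\step{Claim 1.} None of the words $t_i$ is a prefix of another. Suppose that $t_j$ is a prefix of $t_i$, where $i<j$. Then $j-i\leq M^2$ is a period of $t_i$. This is impossible, since $u$ is a factor of $t_i$.

\step{Claim 2.} For one of the orders $\less$ and $\LESS$, there is a position $a\leq M^2$ such that $V_a$ is contained in the sum of those $V_i$ for which $a<i\leq M^2$ and $t_i$ is smaller than $t_a$.

By the Erd\H os--Szekeres theorem \cite{ES}, any $M^2+1$ distinct elements of a linear order, listed in any sequence, contain a monotone subsequence of length $M+1$. Let $t_{i_0},\dots,t_{i_M}$, where $i_0<\dots<i_M$, be monotone with respect to $\less$. By Claim 1, the order $\LESS$ compares these words in the opposite way. Hence the subsequence is decreasing for one of the two orders. In the list $V_{i_M},\dots,V_{i_0}$, some space $V_a$ is contained in the sum of those listed before it. This proves the claim.

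\smallskip
Restrict the $k$ interpretations to the factor $w_{a+1}\cdots w_b$, and use the order from Claim 2. The resulting overlay is closed by \eqref{eq:end}. For $a\leq i\leq M^2$, the future of the vertex at position $i$ is $t_i$, so Claim 2 shows that the first vertex $v$ has $d(v)=0$. The interpretations are separated, so the least edge $e$ has $d(e)=|C_e|-1=k-1$. Lemma \ref{lem:peak} completes the proof.
\end{proof}

The answer to the question of Karhum\"aki and Ma\v nuch is the first part of the following theorem.

\begin{theorem}\label{thm:main}
Let a bi-infinite word $w$ have $k$ pairwise disjoint factorizations over $X$, or more generally $k$ pairwise separated ones.
\renewcommand{\theenumi}{\alph{enumi}}
\begin{enumerate}
\item If $w$ is not periodic, then $r(X)\leq |X|-k+1$. \label{ma}
\item If $w$ has the least period $\pi$, then $r(X)\leq |X|-k+1+\lfloor M/\pi\rfloor$. \label{mb}
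\end{enumerate}
\end{theorem}
\begin{proof}
\eqref{ma} For every $p\leq M^2$ there is an index $i$ with $w_i\neq w_{i+p}$. Let $u$ be a nonempty factor of $w$ that covers one such pair of letters for each $p$. Extend $u$ by $M^2$ letters to the left and by $M$ letters to the right, and apply Theorem \ref{thm:finite}.

\eqref{mb} The overlay of $w$ is a cycle with $\pi$ vertices. Order it by $\less$. Its least edge $e$ has $d(e)=|C_e|-1\geq k-1$. Since $\sum_v d(v)=\dim N\leq M$, some vertex $v$ has $d(v)\leq\lfloor M/\pi\rfloor$. Apply Lemma \ref{lem:peak}.
\end{proof}

If $r(X)=1$, then every bi-infinite word with a factorization is periodic. Hence a nonperiodic word has at most $|X|-1$ pairwise disjoint factorizations.

Both bounds in Theorem \ref{thm:main} are attained. To check the examples, note that $r(X)$ is at least the number of different first letters of the words in $X$. For \eqref{ma}, let $n>k$, and let $X$ consist of $a^k$, the words $a^iba^{k-1-i}$ with $0\leq i<k$, and $n-k-1$ new letters. Then $|X|=n$ and $r(X)=n-k+1$. The word $\cdots aaabaaa\cdots$ can be cut into blocks of length $k$ in $k$ disjoint ways.

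For \eqref{mb}, let $w$ be the periodic repetition of $n$ different letters, and let $X$ be the set of its factors of length $k$. There are again $k$ disjoint factorizations, and we have $r(X)=|X|=\pi=n$ and $M=(k-1)n$. In particular, the conclusion of \eqref{ma} holds for all periodic words with $\pi>M$, while for $k=2$ it can fail when $\pi=M$.

\medskip
We turn to sets with no defect at all. Call a bi-infinite word \emph{ambiguous} if it has at least two factorizations over $X$. The next lemma is a form of the known defect theorem for one-way infinite words (see \cite{HK}). We include the short proof.

\begin{lemma}\label{lem:disjoint}
If $r(X)=|X|$, then any two different factorizations of a bi-infinite word are disjoint.
\end{lemma}
\begin{proof}
Suppose that two different factorizations have a common cut at position $0$. Reversing all words if necessary, we may assume that they use different arcs at a letter $w_j$ with $j>0$. As in \eqref{eq:end}, there is $b\geq j$ such that their overlay on $w_1\cdots w_b$ is closed. Its first vertex $v$ has $V_v=0$, so $d(v)=0$. The least edge $e$ with $V_e\neq 0$ has $d(e)=1$. Lemma \ref{lem:peak} gives $r(X)<|X|$, a contradiction.
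\end{proof}

\begin{theorem}\label{thm:ambiguous}
If $r(X)=|X|$, then there are at most $|X|$ ambiguous words up to shift, and all of them are periodic.
\end{theorem}
\begin{proof}
Ambiguous words are periodic by Lemma \ref{lem:disjoint} and Theorem \ref{thm:main}\eqref{ma}. We bound their number by induction on $|X|$, the case $|X|=1$ being clear. Let $|X|>1$, and consider the overlay of $m\geq 1$ ambiguous words, none of them a shift of another.

By Lemma \ref{lem:disjoint}, different factorizations of a word never visit the same node at the same position. Therefore $|C_e|\geq 2$ for every edge $e$, and taking tails or heads maps $C_e$ bijectively onto the corresponding set of nodes.

\step{Claim 1.} The sum $E=\sum_e V_e$ is direct. Let $R$ and $R'$ be the kernels of the summation maps $\bigoplus_e V_e\to E$ and $\bigoplus_v V_v\to N$. Taking tails and taking heads define two isomorphisms
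\[
\tau,\eta\colon \bigoplus_e V_e\to\bigoplus_v V_v ,
\]
and both of them map $R$ into $R'$. Lemma \ref{lem:rank} and $r(X)=|X|$ yield $\dim E\leq\dim N$, that is, $\dim R\geq\dim R'$. Hence $\tau(R)=R'$, and $\tau^{-1}\eta$ maps $R$ into itself. This map moves the support of a vector one edge forward along the cycles.

Suppose that $R\neq0$, and choose a nonzero $\xi\in R$ with as few nonzero components as possible. It has at least two of them. The components of $\xi$ on the edges with a given label also form an element of $R$. By minimality, all edges in the support of $\xi$ have the same label. The same is true for $(\tau^{-1}\eta)^j\xi$ for every $j\geq 0$. Thus two different vertices have the same future, a contradiction.

\step{Claim 2.} Some arc belongs to exactly one of the sets $C_e$. Let $A$ be the union of these sets. The vectors of $E$ are supported on $A$ and have coordinate sum zero. Using Claim 1, we obtain
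\[
|A|>\dim E=\sum_e\bigl(|C_e|-1\bigr)\geq\frac12\sum_e|C_e| ,
\]
which proves the claim.

\smallskip
Let the arc from Claim 2 lie on the petal of $x$. A factorization that uses $x$ passes through this arc, so $x$ occurs in factorizations of only one of our $m$ words. The other $m-1$ words are ambiguous over $X'=X\setminus\{x\}$. Since $r(X)\leq r(X')+1$, we have $r(X')=|X'|$. By induction, $m-1\leq|X|-1$.
\end{proof}

The set $X=\{a_1^2,\dots,a_n^2\}$, where the $a_i$ are different letters, shows that this bound is also attained.

We close with a consequence for codes. Recall that $X$ is a \emph{code} if no finite word is a product of words of $X$ in two ways. Since the flower is strongly connected, this means that different finite walks with the same initial node and the same final node have different labels. Say that a word $u$ \emph{permutes} a set $Q$ of nodes if there is a permutation $f$ of $Q$ such that, for each $q\in Q$, the word $u$ labels a walk from $q$ to $f(q)$. For prefix codes, the bound $|X|-1$ below corresponds to the theorem of Perrin and Rindone \cite{PR} on the degrees of syntactic groups.

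\begin{theorem}
Let $X$ be a code, and let a nonempty set $Q$ of nodes be permuted by two words that do not commute. Then $|Q|\leq |X|-r(X)+1\leq |X|-1$.
\end{theorem}
\begin{proof}
Let $u$ and $u'$ be the two words, and let $f$ be the permutation belonging to $u$. Suppose that the walks labeled by $u$ from two different nodes $q,q'\in Q$ meet at some position. Exchanging their final parts, we get walks labeled by $u$ from $q$ to $f(q')$ and from $q'$ to $f(q)$. If $m$ is the order of $f$, then $u^{2m}$ labels two closed walks at $q$, one with $q$ in the middle and one with $q'$ in the middle. This contradicts $X$ being a code. The same holds for $u'$. Consequently, every bi-infinite product of $u$ and $u'$ has $|Q|$ pairwise disjoint factorizations over $X$.

The set $\{u,u'\}$ has rank two. By Lemma \ref{lem:disjoint} applied to this set, different bi-infinite products with a cut at position $0$ are different words. There are uncountably many of them, so one is not periodic. Theorem \ref{thm:main}\eqref{ma} now gives the first inequality, and the existence of this word shows that $r(X)\geq 2$.
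\end{proof}

\end{document}
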